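\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{query}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\uh}{{\upharpoonright}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\Tot}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\DT}{\mathcal{D}_T(\leq \mathbf{0}')}
\newcommand{\dg}[1]{\mathbf{#1}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Biinterpreting the $\Sigma^0_2$ Enumeration Degrees]
{The $\Sigma^0_2$ Enumeration Degrees Are Biinterpretable with Arithmetic Using Parameters}
\author{Claude}
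\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the partial order of the $\Sigma^0_2$ enumeration degrees is biinterpretable with first order arithmetic using finitely many total degrees as parameters. Hence a relation on this structure is definable with parameters exactly when it is arithmetical, and is definable without parameters exactly when it is also invariant under automorphisms. The structure has a finite automorphism base and is a prime model of its theory. Its automorphism group is countable and embeds into that of the $\Delta^0_2$ Turing degrees. The main step is to show that a single formula, with four fixed low parameters and two varying total parameters, distinguishes any two $\Sigma^0_2$ enumeration degrees.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about definability in $\Loc$, the partial order of the enumeration degrees of $\Sigma^0_2$ sets. This is the local structure of the enumeration degrees, with greatest element $\dg 0'_e$. Its total degrees form a copy $\Tot$ of $\DT$, the $\Delta^0_2$ Turing degrees.

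Let $Z_0,Z_1,\dots$ be a standard listing of the $\Sigma^0_2$ sets and let $\dg z_k$ be the enumeration degree of $Z_k$. A relation $P$ on $\Loc$ is \emph{arithmetical} if the set $\{(k_1,\dots,k_n): P(\dg z_{k_1},\dots,\dg z_{k_n})\}$ is arithmetical. The ordering is arithmetical, and therefore so is every relation that is definable in $\Loc$ with parameters. The biinterpretability problem, which Slaman and Woodin made central to the study of degree structures, asks for a strong converse.

\begin{defn}
$\Loc$ is \emph{biinterpretable with arithmetic using parameters $\bar{\dg p}$} if there is a copy $\M$ of the standard model of arithmetic, interpreted in $\Loc$ using $\bar{\dg p}$, such that the map $k^{\M}\mapsto \dg z_k$ is definable in $\Loc$ from $\bar{\dg p}$.
\end{defn}

Slaman and Soskova \cite{SSTuring} proved the analogous property for $\DT$. For $\Loc$, Ganchev and Soskova showed that true arithmetic can be interpreted \cite{GSarith}, that the total degrees and the low degrees are definable \cite{GSdef}, and that the jump classes are definable \cite{GSjump}. Together, \cite{SSTuring} and \cite{GSdef} give a definable indexing of the total degrees of $\Loc$. The difficulty lies in reaching the other degrees.

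In the global structure there is no such difficulty. The total degrees are definable \cite{totality}, and by Selman's theorem \cite{selman} each degree is determined by the total degrees above it. Slaman and Soskova \cite{SSenum} showed that the global structure even has a finite automorphism base contained in $\Tot$. Inside $\Loc$, however, Selman's theorem fails: Cooper and Copestake \cite{CC} built a $\Sigma^0_2$ degree incomparable with every $\Delta^0_2$ degree other than $\dg 0_e$ and $\dg 0'_e$. Nor are automorphisms of $\Loc$ known to extend to the global structure, so neither \cite{SSenum} nor the recently announced rigidity of the Turing degrees \cite{rigid} applies to them. As far as we know, it has been open whether $\Loc$ has a finite automorphism base, and even whether $\Aut(\Loc)$ is countable.

We prove three theorems. The first is a local substitute for Selman's theorem. It uses the following way of specifying a degree by two total degrees.

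\begin{defn}\label{def:pinned}
Let $\dg d\in\Loc$. A degree $\dg q$ is \emph{$\dg d$-pinned} if there are $\dg f,\dg g\in\Tot$ such that $\dg q$ is the least element of
\[
\{\dg y\leq \dg f : \dg d\leq \dg y\vee \dg g\}.
\]
\end{defn}

\begin{thm}\label{thm:separation}
There are low degrees $\dg c_0,\dg d_0,\dg c_1,\dg d_1$ such that for any $\dg a\neq\dg b$ in $\Loc$ there are an $i<2$ and a $\dg d_i$-pinned degree that lies below exactly one of $\dg a\vee\dg c_i$ and $\dg b\vee \dg c_i$.
\end{thm}

The second solves the biinterpretability problem with parameters.

\begin{thm}\label{thm:biint}
$\Loc$ is biinterpretable with arithmetic using a finite tuple $\bar{\dg p}$ of total degrees. In particular, the following are equivalent for a relation $P$ on $\Loc$:
\begin{enumerate}
\item $P$ is arithmetical,
\item $P$ is definable in $\Loc$ from $\bar{\dg p}$,
\item $P$ is definable in $\Loc$ with parameters.
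\end{enumerate}
\end{thm}

For example, the class of $\Delta^0_2$ degrees and the relation $\dg a'\leq\dg b'$ are definable from $\bar{\dg p}$. We also obtain control over the automorphisms.

\begin{cor}\label{cor:aut}
$\Loc$ has a finite automorphism base consisting of total degrees. Every automorphism of $\Loc$ is arithmetical, so $\Aut(\Loc)$ is countable. Restriction to $\Tot$ embeds $\Aut(\Loc)$ into $\Aut(\DT)$.
\end{cor}

We do not eliminate the parameters. The third theorem shows that nontrivial automorphisms are the only possible obstacle to doing so.

\begin{thm}\label{thm:invariant}
A relation on $\Loc$ is definable without parameters if and only if it is arithmetical and invariant under $\Aut(\Loc)$.
\end{thm}

It follows that $\Loc$ is a prime model, and that it is biinterpretable with arithmetic without parameters if and only if it is rigid (Corollary~\ref{cor:prime}).

Several earlier ideas enter the proof of Theorem~\ref{thm:separation}. Ahmad showed that a $\Sigma^0_2$ degree is determined by its strict predecessors; see \cite{AL}. Ravishankar \cite{ravi} strengthened this by computing the complexity of the index set $\{e:\Gamma_e(A)<_e A\}$ and comparing it with that of $\{e:\Gamma_e(A)\leq_e B\}$. Section~\ref{sec:index} adapts that comparison to pinned predecessors. Minimal solutions of $\dg d\leq\dg y\vee\dg g$ below a bound are a familiar coding device in the c.e.\ degrees, where they form the Slaman--Woodin sets of \cite{NSS}. The passage from $\dg a\vee\dg c_0$ and $\dg a\vee \dg c_1$ back to $\dg a$ uses the $\mathcal K$-pairs of Kalimullin \cite{kal}. The main new construction is Lemma~\ref{lem:pin}, which shows that any $\Sigma^0_2$ set with finite but sufficiently long columns has pinned degree once it is intersected with a generic set.

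\section{Preliminaries}
Let $\{\Gamma_e\}_e$ list the enumeration operators. Thus $x\in\Gamma_e(X)$ when the c.e.\ set $\Gamma_e$ contains an axiom $\langle x,F\rangle$ with $F$ a finite subset of $X$, and $Y\leq_e X$ when $Y=\Gamma_e(X)$ for some $e$. We write $\emptyset'$ for the halting set. The symbols $\varphi_e^X$ and $W_e^X=\operatorname{dom}\varphi_e^X$ refer to Turing computations with oracle $X$, and $W^X_{e,j}\subseteq[0,j)$ is the part of $W_e^X$ enumerated in $j$ steps. Put $\omega^{[n]}=\{\langle n,x\rangle:x\in\omega\}$, and define $\omega^{[<n]}$, $\omega^{[\leq n]}$ and $\omega^{[>n]}$ accordingly. The \emph{columns} of $R$ are the sets $R\cap\omega^{[n]}$.

A degree is \emph{total} if it contains a set $X\oplus\overline X$. When a function or a finite sequence is the argument of an enumeration operator, we identify it with its graph. If $f\leq_T\emptyset'$ is a total function, then the degree of its graph belongs to $\Tot$.

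Let $K_X=\{\langle e,x\rangle: x\in\Gamma_e(X)\}$. This set is c.e.\ in $X$ and computes $\emptyset'$. If $X\leq_e Y$ then $K_X\leq_T K_Y$, and if $X$ is $\Sigma^0_2$ then so is $K_X$. The enumeration jump of $X$ is $K_X\oplus\overline{K_X}$, so the degree of $X$ is \emph{low} exactly when $K_X\leq_T\emptyset'$.

The two substantial results that we quote are the following. They are not needed until Section~\ref{sec:biint}.

\begin{thm}[Ganchev and Soskova \cite{GSdef}]\label{thm:GS}
The class $\Tot$ and the class of low degrees are definable in $\Loc$ without parameters.
\end{thm}

\begin{thm}[Slaman and Soskova \cite{SSTuring}]\label{thm:SS}
If a relation on $\DT$ is induced by a degree invariant arithmetical relation, then it is definable in $\DT$ with finitely many parameters.
\end{thm}

Every $\Sigma^0_2$ set $A$ has a \emph{good approximation} \cite{cooper,LS}. This is a computable sequence $\{A_s\}_s$ of finite sets such that infinitely many stages $s$ are \emph{good}, meaning $A_s\subseteq A$, and each element of $A$ is in $A_s$ for all but finitely many good $s$. It allows us to turn computations from $K_A$ into sets that are enumeration reducible to $A$.

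\begin{lem}\label{lem:major}
Let $A$ be $\Sigma^0_2$ and let $\psi$ be partial computable in $K_A$. There are sets $I_n\leq_e A$, uniformly in $n$, such that:
\begin{enumerate}
\item if $\psi(n)$ converges, then $I_n$ is finite and contains $[0,\psi(n)]$,
\item if $\psi(n)$ diverges, then $I_n=\omega$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\psi=\varphi_a^{K_A}$, let $\{A_s\}_s$ be a good approximation to $A$, and put $L_s=\{\langle e,x\rangle<s: x\in\Gamma_{e,s}(A_s)\}$. For each $u$ we have $L_s\uh u=K_A\uh u$ at almost all good stages $s$. Put $m$ into $I_n$ if there is an $s\geq m$ with $A_s\subseteq A$ such that the following decidable statement fails:
\begin{center}
$\varphi_a^{L_s}(n)$ halts within $m$ steps, with use at most $m$ and output less than $m$.
\end{center}
Then $I_n\leq_e A$ uniformly. If $\psi(n)$ diverges or $\psi(n)\geq m$, any good $s\geq m$ with $L_s\uh m=K_A\uh m$ shows that $m\in I_n$. If $\psi(n)$ converges, then for all large $m$ the displayed statement holds at every good $s\geq m$, so $I_n$ is finite.
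\end{proof}

A set $G$ is \emph{$1$-generic} if for every c.e.\ set $V$ of binary strings, some initial segment of $G$ either belongs to $V$ or has no extension in $V$. Suppose that $D\oplus C$ is $\Delta^0_2$ and $1$-generic. Then $D$, $C$ and their complements meet every infinite computable set. The Turing jump of $D\oplus C$ is computable in $\emptyset'$, so $D$ and $C$ have low enumeration degree. Finally, given an index for a c.e.\ set $V$ of pairs of binary strings of equal length, $\emptyset'$ can find an $\ell$ such that $(D\uh\ell,C\uh\ell)$ either belongs to $V$ or has no extension in $V$, and can tell which case holds.

\section{Building Pinned Degrees}\label{sec:pin}
In this section and the next, fix a $\Delta^0_2$ $1$-generic set $D\oplus C$. Let $\dg d$ and $\dg c$ be the enumeration degrees of $D$ and $C$. We call a set \emph{pinned} if its degree is $\dg d$-pinned.

For $R=W_e^{\emptyset'}$, define the settling time of the first $n$ columns by
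\[
\lambda_e(n)=\text{the least $j\geq n$ such that } R\cap\omega^{[<n]}\subseteq W^{\emptyset'}_{e,j}.
\]
It is defined exactly when $R\cap\omega^{[<n]}$ is finite.

\begin{lem}\label{lem:pin}
There is a total function $H\leq_T\emptyset'$ with the following property. Suppose that every column of $R=W_e^{\emptyset'}$ is finite and that
\begin{equation}\label{eq:thick}
\omega^{[n]}\cap[0,H(e,\lambda_e(n))]\subseteq R\quad\text{for every }n.
\end{equation}
Then $R\cap C$ is pinned.
\end{lem}
\begin{proof}
We describe a construction with oracle $\emptyset'$ that is uniform in $e$ and can be run whether or not the hypotheses hold. The function $H$ will be read off from it. Write $R_j=W^{\emptyset'}_{e,j}$ and $Q=R\cap C$, and let $(\Phi_n,\Lambda_n)_n$ list all pairs of enumeration operators. We aim to build functions $f$ and $g$ with $\ran f=Q$ and $D=g^{-1}(Q)$ that meet the requirements
\[
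\mathcal R_n:\quad D=\Lambda_n(\Phi_n(f)\oplus g)\implies Q\leq_e\Phi_n(f).
\]

Let $\delta,\gamma$ be binary sequences of the same length, finite or infinite. A \emph{condition for $(\delta,\gamma)$} is a pair $(\tau,\sigma)$ of finite sequences of numbers less than $|\gamma|$, with $|\sigma|\leq|\delta|$, such that
\[
\gamma(\tau(k))=1\ \text{ for }k<|\tau|,\qquad \gamma(\sigma(k))=\delta(k)\ \text{ for }k<|\sigma|.
\]
Given $n$, a finite set $F$ and finite sequences $\tau_0,\sigma_0$, let $V(n,F,\tau_0,\sigma_0)$ be the set of pairs $(\delta,\gamma)$ of finite binary strings of equal length that have a condition $(\tau,\sigma)$ such that:
\begin{enumerate}
\item[(a)] $\tau\supseteq\tau_0$ and $\sigma\supseteq\sigma_0$,
\item[(b)] every $y\in\ran\tau\cup\ran\sigma$ with $\gamma(y)=1$ lies in $F\cup\omega^{[>n]}$,
\item[(c)] some $k<|\sigma|$ with $\delta(k)=0$ lies in $\Lambda_n(\Phi_n(\tau)\oplus\sigma)$.
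\end{enumerate}
This set is c.e., uniformly in its four arguments.

\medskip\noindent\textbf{Construction.}
Fix a number $z\notin C$. We maintain a current condition for $(D,C)$, which starts as the pair of empty sequences and is only ever extended. Stage $j$ has two steps.
\begin{enumerate}
\item For $n=0,\dots,j$ in turn, we \emph{attend to} $\mathcal R_n$ if $n=j$, or if $n<j$ and $R_j\setminus R_{j-1}$ meets $\omega^{[\leq n]}$. To do so, let $(\tau_0,\sigma_0)$ be the current condition and put
\[
V=V(n,\,R_j\cap\omega^{[\leq n]},\,\tau_0,\,\sigma_0).
\]
Find an $\ell$ such that $(D\uh\ell,C\uh\ell)$ belongs to $V$ or has no extension in $V$. In the first case, find a witnessing condition $(\tau,\sigma)$ and make it the current condition. In the second case, do nothing.
\item Let $(\tau,\sigma)$ be the current condition. For each $y\in R_j\cap C$ in turn, append $y$ to $\tau$, append copies of $z$ to $\sigma$ for as long as $|\sigma|\notin D$, and then append $y$ to $\sigma$.
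\end{enumerate}
Both steps terminate and produce conditions for $(D,C)$. Let $H(e,j)$ be the largest value occurring in the current condition at the end of stage $j$, or $0$ if there is none. Then $H$ is total, computable in $\emptyset'$, and nondecreasing in $j$. Let $f$ be the union of the first components of the current conditions, and let $g$ be the union of the second components.

\medskip\noindent\textbf{Verification.}
Now assume the hypotheses on $R$. If $Q$ is empty, it is pinned by $\dg f=\dg 0_e$ and $\dg g=\dg 0'_e$. So assume $Q\neq\emptyset$. Then step (2) makes $f$ and $g$ total, and both are computable in $\emptyset'$.

\begin{claim}
$\ran f=Q=C\cap\ran g$ and $D=g^{-1}(Q)$.
\end{claim}
\begin{proof}[Proof of Claim]
The definition of a condition gives $\ran f\subseteq C$ and $D=g^{-1}(C)$. Step (2) puts every element of $Q$ into both ranges. It remains to show that every $y\in C$ that is a value of $f$ or $g$ belongs to $R$.

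This is clear for values added in step (2). Suppose that $y$ is added when we attend to $\mathcal R_n$ at stage $j$. By (b), either $y\in R_j$ or $y\in\omega^{[m]}$ for some $m>n$. Consider the second case. Either $j=n<m$, or an element of $R\cap\omega^{[<m]}$ first appears in $R_j$. Both possibilities give $j\leq\lambda_e(m)$. Hence $y\leq H(e,j)\leq H(e,\lambda_e(m))$, and $y\in R$ by \eqref{eq:thick}.
\end{proof}

\begin{claim}
Every requirement $\mathcal R_n$ is met.
\end{claim}
\begin{proof}[Proof of Claim]
Put $Y=\Phi_n(f)$ and suppose that $D=\Lambda_n(Y\oplus g)$. Since $F=R\cap\omega^{[\leq n]}$ is finite, there is a last stage at which we attend to $\mathcal R_n$. The set used at that stage is $V=V(n,F,\tau_0,\sigma_0)$ for some $\tau_0\subset f$ and $\sigma_0\subset g$. Let $\ell$ be the number found then. If $(D\uh\ell,C\uh\ell)$ belonged to $V$, then (c) would give an element of $\Lambda_n(Y\oplus g)\setminus D$. So $(D\uh\ell,C\uh\ell)$ has no extension in $V$.

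Let $N=(C\setminus Q)\cap[0,\ell)$. Call a finite sequence $\sigma$ \emph{admissible} if it extends both $\sigma_0$ and $g\uh\ell$ and takes no value in $N$. The admissible sequences form a computable set. By the previous claim, all sufficiently long initial segments of $g$ are admissible. We show that
\begin{equation}\label{eq:recover}
Q=\{\sigma(k):\sigma\text{ is admissible},\ k<|\sigma|,\ k\in\Lambda_n(Y\oplus\sigma)\},
\end{equation}
which gives $Q\leq_e Y$.

If $y\in Q$, then $y=g(k)$ for some $k\in D=\Lambda_n(Y\oplus g)$. A long initial segment of $g$ shows that $y$ belongs to the right side of \eqref{eq:recover}.

Conversely, let $\sigma$ be admissible, let $k<|\sigma|$ be in $\Lambda_n(Y\oplus\sigma)$, and suppose that $\sigma(k)\notin Q$. Choose a finite $\tau$ with $\tau_0\subseteq\tau\subset f$ and $k\in\Lambda_n(\Phi_n(\tau)\oplus\sigma)$. Define
\[
C^*=Q\cup N,\qquad D^*=\{i<|\sigma|:\sigma(i)\in Q\}.
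\]
We have $C^*\uh\ell=C\uh\ell$ because $Q\subseteq C$, and $D^*\uh\ell=D\uh\ell$ because $\sigma\supseteq g\uh\ell$. Let $\delta=D^*\uh L$ and $\gamma=C^*\uh L$, where $L$ exceeds $|\sigma|$ and all values of $\tau$ and $\sigma$.

The values of $\tau$ lie in $Q$. Since $\sigma$ avoids $N$, a value of $\sigma$ lies in $C^*$ exactly when it lies in $Q$. Thus $(\tau,\sigma)$ is a condition for $(\delta,\gamma)$. It satisfies (a) by choice, (b) because $Q\subseteq F\cup\omega^{[>n]}$, and (c) because $k\notin D^*$. So $(\delta,\gamma)$ is an extension of $(D\uh\ell,C\uh\ell)$ in $V$, a contradiction.
\end{proof}

By the first claim, $Q\leq_e f$ and $D\leq_e Q\oplus g$. By the second, every $Y\leq_e f$ with $D\leq_e Y\oplus g$ satisfies $Q\leq_e Y$. So the degrees of $f$ and $g$ pin $Q$.
\end{proof}

\section{Index Sets and Pinned Predecessors}\label{sec:index}
We next show that a degree above $\dg c$ is determined by the pinned degrees below it. The lemma below says that telling the pinned sets below $A$ from the sets equivalent to $A$ is $\Pi^0_2$-hard relative to $K_A$. Ravishankar \cite[Section 3]{ravi} proved the corresponding hardness result for the sets strictly below $A$. The lemma also codes the jump of $A$ into a set with finite columns, as Gutteridge's operator \cite{gutt} does in the argument of \cite{AL}.

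\begin{lem}\label{lem:hard}
Let $A\geq_e C$ be $\Sigma^0_2$. There are sets $Q_i\leq_e A$, uniformly in $i$, such that:
\begin{enumerate}
\item if $W_i^{K_A}=\omega$, then $Q_i$ is pinned and $K_A\leq_T K_{Q_i}$,
\item if $W_i^{K_A}\neq\omega$, then $Q_i\equiv_e A$.
\end{enumerate}
\end{lem}
\begin{proof}
As $A$ is $\Sigma^0_2$, there are a computable function $r$ with $\Gamma_e(A)=W^{\emptyset'}_{r(e)}$ and a number $a$ with $K_A=W_a^{\emptyset'}$. Let $y_n$ be the least $y\in C\cap\omega^{[n]}$ such that
\[
K_A\cap[0,n]\subseteq W^{\emptyset'}_{a,y}.
\]
It exists because $C\cap\omega^{[n]}$ is infinite. The map $n\mapsto y_n$ is computable in $K_A$, since $C\leq_T\emptyset'\leq_T K_A$. With $H$ from Lemma~\ref{lem:pin}, define
\[
\psi(e,n)=\max\bigl\{y_n,\ H\bigl(r(e),\lambda_{r(e)}(n)\bigr)\bigr\}.
\]
This is defined exactly when $\Gamma_e(A)\cap\omega^{[<n]}$ is finite. The set of triples $(e,n,F)$ with $F$ finite and $\Gamma_e(A)\cap\omega^{[<n]}\not\subseteq F$ is enumeration reducible to $A$, and hence computable in $K_A$. So $K_A$ can search for $\lambda_{r(e)}(n)$, and $\psi$ is partial computable in $K_A$.

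Apply Lemma~\ref{lem:major} to $\psi$ to get sets $I_{e,n}$, and to $(i,n)\mapsto\varphi_i^{K_A}(n)$ to get sets $J_{i,n}$. Let $\hat A=\{\langle n,\langle x,k\rangle\rangle: x\in A\text{ and }n,k\in\omega\}$, and put
\[
R(e,i)=\bigcup_n\ \omega^{[n]}\cap\bigl(I_{e,n}\cup(J_{i,n}\cap\hat A)\bigr).
\]
Then $R(e,i)\leq_e A$ uniformly in $e$ and $i$. By the recursion theorem with parameters, we can compute from $i$ an index $e$ with $\Gamma_e(A)=R(e,i)$. Call this set $R$ and let $Q_i=R\cap C$. Since $C\leq_e A$, we have $Q_i\leq_e A$ uniformly in $i$.

If $R\cap\omega^{[<n]}$ is finite, then $\psi(e,n)$ converges and $I_{e,n}$ is finite. If in addition $n\in W_i^{K_A}$, then $J_{i,n}$ is finite, and so is $R\cap\omega^{[n]}$. By induction on $n$,
\begin{equation}\label{eq:induction}
[0,n)\subseteq W_i^{K_A}\implies R\cap\omega^{[<n]}\text{ and }I_{e,n}\text{ are finite}.
\end{equation}

Suppose that $W_i^{K_A}=\omega$. Then all columns of $R=W^{\emptyset'}_{r(e)}$ are finite, and $R$ contains $\omega^{[n]}\cap[0,\psi(e,n)]$ for every $n$. So $Q_i$ is pinned by Lemma~\ref{lem:pin}, and $y_n\in Q_i$ for every $n$. Given $n$, the oracle $K_{Q_i}$ can find a $j$ with $Q_i\cap\omega^{[n]}\subseteq[0,j)$. Then $j>y_n$, so $n\in K_A$ if and only if $n\in W^{\emptyset'}_{a,j}$. Since $\emptyset'\leq_T K_{Q_i}$, this shows that $K_A\leq_T K_{Q_i}$.

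Now suppose that $n$ is the least number not in $W_i^{K_A}$. Then $J_{i,n}=\omega$, while $I_{e,n}$ is finite by \eqref{eq:induction}. So $Q_i$ agrees with $\hat A\cap C$ on $\omega^{[n]}\setminus I_{e,n}$. For each $x$, the set $\{\langle n,\langle x,k\rangle\rangle:k\in\omega\}\setminus I_{e,n}$ is infinite and computable, so it meets $C$. Therefore
\[
x\in A\iff\exists k\ \bigl(\langle n,\langle x,k\rangle\rangle\in Q_i\setminus I_{e,n}\bigr),
\]
and $A\leq_e Q_i$.
\end{proof}

\begin{thm}\label{thm:cone}
Let $\dg a,\dg b\in\Loc$ be above $\dg c$. If $\dg a$ and $\dg b$ bound the same $\dg d$-pinned degrees, then $\dg a=\dg b$.
\end{thm}
\begin{proof}
Take $A\in\dg a$ and $B\in\dg b$. By symmetry it suffices to show that $A\leq_e B$. Lemma~\ref{lem:hard} applied to $B$ gives a pinned $Q\leq_e B$ with $K_B\leq_T K_Q$. By hypothesis $Q\leq_e A$, so $K_B\leq_T K_A$.

Suppose that $A\not\leq_e B$, and let $Q_i$ be the sets that Lemma~\ref{lem:hard} gives for $A$. If $W_i^{K_A}=\omega$, then $Q_i$ is a pinned set below $A$, so $Q_i\leq_e B$. Otherwise $Q_i\equiv_e A$, so $Q_i\not\leq_e B$. Thus
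\[
W_i^{K_A}=\omega\iff\exists n\,\forall x\,\bigl(x\in Q_i\leftrightarrow x\in\Gamma_n(B)\bigr).
\]
The expression in parentheses is computable in $K_A\oplus K_B\equiv_T K_A$, uniformly in $i$, $n$ and $x$. So $\{i:W_i^{K_A}=\omega\}$ is $\Sigma^0_2$ relative to $K_A$. This is impossible, because that set is $\Pi^0_2$-complete relative to $K_A$.
\end{proof}

\section{A Generic Kalimullin Pair and the Separation Theorem}
Theorem~\ref{thm:cone} applies only in a cone. To cover all of $\Loc$, we use two generic sets that form a $\mathcal K$-pair. The argument for the meet property below is due to Kalimullin \cite{kal}. We include the finite injury construction to show that both sets can be made generic.

\begin{lem}\label{lem:kpair}
There are $\Delta^0_2$ $1$-generic sets $G_0$ and $G_1$ such that, for all sets $X$ and $Y$, if $Y\leq_e X\oplus G_0$ and $Y\leq_e X\oplus G_1$, then $Y\leq_e X$.
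\end{lem}
\begin{proof}
We build computable sequences of finite sets $G_{i,s}$ converging to $G_i$ so that
\begin{equation}\label{eq:kpair}
\text{for every $s$,}\quad G_{0,s}\subseteq G_0\ \text{ or }\ G_{1,s}\subseteq G_1.
\end{equation}
Let $\{V_e\}_e$ list the c.e.\ sets of binary strings. Requirement $j=2e+i$ asks that some initial segment of $G_i$ belong to $V_e$ or have no extension in $V_e$. It has a marker $\ell_j$. At stage $0$ both sets are empty, all markers are $0$, and all requirements are \emph{waiting}.

At stage $s+1$, find the least waiting $j=2e+i\leq s$ such that some $\rho\in V_{e,s}$ extends $G_{i,s}\uh\ell_j$. If there is none, change nothing. Otherwise $j$ \emph{acts} with the first such $\rho$. Choose $N$ larger than $|\rho|$, all marker values so far, and all numbers that have so far been in either set. Put
\[
G_{i,s+1}=\rho^{-1}(1),\qquad G_{1-i,s+1}=G_{1-i,s}\cup[\ell_j,N).
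\]
Requirement $j$ stops waiting. Every $j'>j$ is declared waiting, and $\ell_{j'}$ is set to $N$.

The markers are nondecreasing both in $j$ and in time, and an action of $j$ changes neither set below $\ell_j$. By induction, each requirement acts finitely often. Infinitely many actions occur, since infinitely many $V_e$ contain all strings. Hence for each $x$, eventually all but finitely many markers exceed $x$, and the approximations converge.

Once no requirement less than $j=2e+i$ acts again, $\ell_j$ and $G_i\uh\ell_j$ are fixed. If $j$ acts after the last such action, then its string $\rho$ is an initial segment of $G_i$, since later actions change nothing below $N$. If it does not, then $G_i\uh\ell_j$ has no extension in $V_e$. So both sets are $1$-generic.

To prove \eqref{eq:kpair}, fix $s$ and let $j=2e+i$ be the least requirement that acts after stage $s$. From stage $s$ on, $\ell_j$ is constant and neither set changes below $\ell_j$. Requirement $j$ acts exactly once after stage $s$, and it then puts $[\ell_j,N)$ into $G_{1-i}$ permanently. As $G_{1-i,s}\subseteq[0,N)$, we get $G_{1-i,s}\subseteq G_{1-i}$.

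Finally, suppose that $Y=\Psi_0(X\oplus G_0)=\Psi_1(X\oplus G_1)$ for enumeration operators $\Psi_0,\Psi_1$. Then
\[
Y=\bigcup_s\bigl(\Psi_0(X\oplus G_{0,s})\cap\Psi_1(X\oplus G_{1,s})\bigr).
\]
The inclusion from left to right follows from convergence, and the other from \eqref{eq:kpair}. Hence $Y\leq_e X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Write the sets of Lemma~\ref{lem:kpair} as $G_i=D_i\oplus C_i$, and let $\dg d_i$ and $\dg c_i$ be the degrees of $D_i$ and $C_i$. These degrees are low. Suppose that for both $i<2$, the degrees $\dg a\vee\dg c_i$ and $\dg b\vee\dg c_i$ bound the same $\dg d_i$-pinned degrees. By Theorem~\ref{thm:cone}, $\dg a\vee\dg c_i=\dg b\vee\dg c_i$ for both $i$. So $\dg a\leq\dg b\vee\dg c_0$ and $\dg a\leq\dg b\vee\dg c_1$. Since $C_i\leq_e G_i$, Lemma~\ref{lem:kpair} gives $\dg a\leq\dg b$. Symmetrically $\dg b\leq\dg a$.
\end{proof}

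\section{Biinterpretability with Parameters}\label{sec:biint}
We first move Theorem~\ref{thm:SS} into $\Loc$.

\begin{lem}\label{lem:total}
Every arithmetical relation on $\Tot$ is definable in $\Loc$ with total parameters.
\end{lem}
\begin{proof}
The map $X\mapsto X\oplus\overline X$ induces an isomorphism from $\DT$ onto $\Tot$. The statement ``$\varphi_e^{\emptyset'}$ is the characteristic function of a set $X$ with $X\oplus\overline X\equiv_e Z_k$'' is arithmetical in $e$ and $k$. So an arithmetical relation on $\Tot$ corresponds to a relation on $\DT$ to which Theorem~\ref{thm:SS} applies. Relativize the resulting definition to $\Tot$, which is definable by Theorem~\ref{thm:GS}.
\end{proof}

The four parameters of Theorem~\ref{thm:separation} can be traded for total ones, because Selman's argument \cite{selman} is effective in $\emptyset'$ for low sets.

\begin{lem}\label{lem:low}
Every low degree is definable in $\Loc$ with total parameters.
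\end{lem}
\begin{proof}
Let $X\not\leq_e Y$ be nonempty sets of low degree. We build a total $f\leq_T\emptyset'$ with range $Y$ such that $X\not\leq_e f$. At stage $n$ we have a finite sequence $\tau$ of elements of $Y$. The set
\[
U=\{x:\exists\tau'\supseteq\tau\ (\ran\tau'\subseteq Y\text{ and }x\in\Gamma_n(\tau'))\}
\]
is enumeration reducible to $Y$, uniformly in $n$ and $\tau$. So $U\neq X$. Since $K_X,K_Y\leq_T\emptyset'$, the oracle $\emptyset'$ can find an $x$ on which $U$ and $X$ differ. If $x\in U$, extend $\tau$ to a witnessing $\tau'$, and otherwise leave it alone. In both cases $\Gamma_n(f)$ will differ from $X$ at $x$. End the stage by appending $n$ if $n\in Y$, and $\min Y$ if not.

It follows that distinct low degrees have distinct sets of upper bounds in $\Tot$. For a low degree $\dg y$, the set $\{\dg f\in\Tot:\dg y\leq\dg f\}$ is arithmetical, so it is definable with total parameters by Lemma~\ref{lem:total}. Now $\dg y$ is the unique low degree with this set of total upper bounds, and lowness is definable by Theorem~\ref{thm:GS}.
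\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:biint}]
The set $\Tot$ is infinite and arithmetical. List its elements without repetition as $\dg m_0,\dg m_1,\dots$, in increasing order of their least indices in the listing $\{\dg z_l\}_l$. The relation $\dg m_k=\dg z_l$ is then arithmetical in $k$ and $l$. Let $\M=(\Tot;0,S,+,\times)$ be the copy of the standard model in which $k^{\M}=\dg m_k$. Its operations are arithmetical relations on $\Tot$, so they are definable with total parameters by Lemma~\ref{lem:total}. We must define the map $\nu\colon\Tot\to\Loc$ given by $\nu(\dg m_k)=\dg z_k$.

For $i<2$, let $\theta_i(\dg x,\dg f,\dg g)$ be the statement
\begin{center}
$\{\dg y\leq\dg f:\dg d_i\leq\dg y\vee\dg g\}$ has a least element, which is below $\dg x\vee\dg c_i$.
\end{center}
By Lemma~\ref{lem:low}, it is expressed by a formula with total parameters. Define a relation $P_i$ on $\Tot$ by
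\[
P_i(\dg m_k,\dg f,\dg g)\iff\theta_i(\dg z_k,\dg f,\dg g).
\]
This relation is arithmetical and all three of its arguments are total. So it too is definable with total parameters. By Theorem~\ref{thm:separation}, for $\dg u\in\Tot$ and $\dg x\in\Loc$,
\[
\nu(\dg u)=\dg x\iff\forall\dg f,\dg g\in\Tot\ \bigwedge_{i<2}\bigl(\theta_i(\dg x,\dg f,\dg g)\leftrightarrow P_i(\dg u,\dg f,\dg g)\bigr).
\]
Thus $\M$ and $\nu$ are definable from a finite tuple $\bar{\dg p}$ of total degrees.

If the index set of an $n$-ary relation $P$ is defined by the arithmetical formula $\alpha$, then
\begin{equation}\label{eq:define}
P(\dg x_1,\dots,\dg x_n)\iff\exists\dg u_1,\dots,\dg u_n\in\Tot\ \Bigl(\bigwedge_j\nu(\dg u_j)=\dg x_j\text{ and }\M\models\alpha(\bar{\dg u})\Bigr).
\end{equation}
This proves $(1)\Rightarrow(2)$. The implication $(2)\Rightarrow(3)$ is trivial, and $(3)\Rightarrow(1)$ holds because the ordering of $\Loc$ is arithmetical.
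\end{proof}

\section{Consequences for Automorphisms and Definability}
Fix formulas that define $\M$ and $\nu$ from $\bar{\dg p}$. Substituting another tuple $\bar{\dg r}$ for $\bar{\dg p}$ gives relations on $\Tot$, which we denote collectively by $\M_{\bar{\dg r}}$, and a relation $\nu_{\bar{\dg r}}\subseteq\Tot\times\Loc$. Let $\beta(k,l)$ be an arithmetical formula expressing $Z_k\leq_e Z_l$.

\begin{defn}\label{def:correct}
A tuple $\bar{\dg r}$ is \emph{correct} if:
\begin{enumerate}
\item $\M_{\bar{\dg r}}$ is isomorphic to the standard model of arithmetic,
\item $\nu_{\bar{\dg r}}$ is a function from $\Tot$ onto $\Loc$,
\item for all $\dg u,\dg v\in\Tot$, we have $\nu_{\bar{\dg r}}(\dg u)\leq\nu_{\bar{\dg r}}(\dg v)$ if and only if $\M_{\bar{\dg r}}\models\beta(\dg u,\dg v)$.
\end{enumerate}
\end{defn}

The tuple $\bar{\dg p}$ is correct. Each correct tuple $\bar{\dg r}$ determines a map
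\[
\pi_{\bar{\dg r}}(\dg z_k)=\nu_{\bar{\dg r}}(k^{\M_{\bar{\dg r}}}),
\]
which is a well-defined order embedding by (3) and is onto by (1) and (2). So it is an automorphism of $\Loc$.

Note that the statement ``$\dg z_l$ is reached from the zero of $\M_{\bar{\dg r}}$ by $k$ successor steps'' is arithmetical in $k$, $l$ and indices for $\bar{\dg r}$, since it asserts the existence of a finite sequence of indices with an arithmetical property. In particular, each $\pi_{\bar{\dg r}}$ is arithmetical.

\begin{proof}[Proof of Corollary~\ref{cor:aut}]
Let $\pi\in\Aut(\Loc)$ and $\bar{\dg r}=\pi(\bar{\dg p})$. By Theorem~\ref{thm:GS}, $\pi$ maps $\Tot$ onto itself. It carries $\M$ isomorphically to $\M_{\bar{\dg r}}$, and $\nu$ to $\nu_{\bar{\dg r}}$. Hence $\bar{\dg r}$ is correct and $\pi=\pi_{\bar{\dg r}}$. So $\pi$ is arithmetical and is determined by $\pi(\bar{\dg p})$. Since $\bar{\dg p}$ lies in $\Tot$, the restriction homomorphism from $\Aut(\Loc)$ to $\Aut(\Tot)\cong\Aut(\DT)$ is injective.
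\end{proof}

\begin{lem}\label{lem:correct}
The set of correct tuples is definable in $\Loc$ without parameters.
\end{lem}
\begin{proof}
Clauses (2) and (3) of Definition~\ref{def:correct} are first order, so only (1) needs attention. The relation ``$\dg x$ is reached from the zero of $\M_{\bar{\dg r}}$ by finitely many successor steps'' is an arithmetical relation of $\dg x$ and $\bar{\dg r}$. By Theorem~\ref{thm:biint}, it is defined by a formula $\chi(\dg x,\bar{\dg r},\bar{\dg p})$.

Consider the following parameter-free condition on $\bar{\dg r}$: the structure $\M_{\bar{\dg r}}$ satisfies Robinson's finitely many axioms, and for every $\bar{\dg w}$, if $\{\dg x\in\Tot:\chi(\dg x,\bar{\dg r},\bar{\dg w})\}$ contains the zero of $\M_{\bar{\dg r}}$ and is closed under its successor, then it equals $\Tot$. This condition holds if $\M_{\bar{\dg r}}$ is standard. Conversely, if it holds, then taking $\bar{\dg w}=\bar{\dg p}$ shows that every element of $\M_{\bar{\dg r}}$ is the value of a numeral. So $\M_{\bar{\dg r}}$ is standard.
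\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
A relation that is definable without parameters is arithmetical and invariant. Conversely, let $P$ be arithmetical and invariant. If we replace $\M$ and $\nu$ in \eqref{eq:define} by $\M_{\bar{\dg r}}$ and $\nu_{\bar{\dg r}}$ for a correct $\bar{\dg r}$, the right side defines $\pi_{\bar{\dg r}}(P)$, which equals $P$. By Lemma~\ref{lem:correct}, we may quantify existentially over correct tuples to obtain a definition of $P$ without parameters.
\end{proof}

\begin{cor}\label{cor:prime}
$\Loc$ is a prime model of its theory. It is biinterpretable with arithmetic without parameters if and only if it is rigid, and it is rigid if $\DT$ is rigid.
\end{cor}
\begin{proof}
The orbit of $(\dg z_{k_1},\dots,\dg z_{k_n})$ consists of the tuples $\bigl(\nu_{\bar{\dg r}}(k_j^{\M_{\bar{\dg r}}})\bigr)_{1\leq j\leq n}$ with $\bar{\dg r}$ correct. By Lemma~\ref{lem:correct}, it is definable without parameters. So $\Loc$ is a countable atomic structure, and hence prime.

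If $\Loc$ is rigid, then $\M$ and $\nu$ are definable without parameters by Theorem~\ref{thm:invariant}. Conversely, every automorphism acts trivially on a copy of the standard model that is interpreted without parameters. If the indexing of $\Loc$ by that copy is also definable without parameters, then every $\dg z_k$ is fixed. The last assertion follows from Corollary~\ref{cor:aut}.
\end{proof}

We do not know whether the embedding in Corollary~\ref{cor:aut} is onto. A positive answer to the following question would make the rigidity problems for the two local structures equivalent.

\begin{query}
Does every automorphism of $\Tot$ extend to an automorphism of $\Loc$?
\end{query}

\end{document}
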